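# Universality of the Baxter scaling limit and convergence of the whole coalescent flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga and Maazoun proved that the walk of a uniform bipolar orientation, the walk of its dual, and the associated Baxter permutation have a joint scaling limit. We strengthen this theorem in two ways. First, we prove it for general face weights. The limit is the skew Brownian permuton with an explicit correlation $\rho$, which can take any value in $(-1,0)$, and with skewness $q=2|\rho|/(1+2|\rho|)$. Second, we prove that the permutation diagram and the family of all coalescent trajectories converge in Hausdorff distance. The second statement is new even for uniform Baxter permutations.

## 1. Setting and results

### 1.1 Weighted bipolar orientations

We follow the conventions of [BM]. A *bipolar orientation* $m$ is an acyclically oriented planar map with one source and one sink, both on the outer face. Its edges are drawn upwards. Write $m^*$ for its dual (oriented from right to left), $\bar m=m^{**}$ for its half-turn, and $m'$ for its left-right mirror image.

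Let $T(m)$ be the plane forest whose nodes are the edges of $m$, the parent of an edge being the rightmost edge entering its bottom vertex. Roots have height $0$. Label the edges $1,\dots,n$ in depth-first order of $T(m)$. The walk of $m$ is $W_k=(X_k,Y_k)$, where $X_k$ and $Y_k$ are the heights of edge $k$ in $T(m)$ and $T(\bar m)$.

Let $W^*=(X^*,Y^*)$ be the walk of $m^*$. The Baxter permutation $\sigma$ of $m$ sends $e$ to the depth-first rank of edge $e$ in $T(m^*)$.

By [KMSW], $m\mapsto W$ is a bijection between the following two sets:

- bipolar orientations with $n$ edges and left and right boundary lengths $h_1+1$ and $h_2+1$;
- walks $(W_1,\dots,W_n)$ in $\mathbb Z_{\ge0}^2$ from $(0,h_1)$ to $(h_2,0)$, with steps $(1,-1)$ and $(-i,j)$, $i,j\ge0$.

A step $(-i,j)$ corresponds to an inner face with $i+1$ left edges and $j+1$ right edges.

Let $\nu$ be a probability law giving mass $p$ to $(1,-1)$ and mass $p_{ij}$ to $(-i,j)$. Fix $h_1,h_2$. Let $\mathbb P_n$ give each map a probability proportional to $\prod_k\nu(W_{k+1}-W_k)$. We let $n\to\infty$ through the values for which this law is defined. Under $\mathbb P$, the steps are i.i.d. with law $\nu$.

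We make three assumptions.

**(A1)** The law $\nu$ is centred, with finite nonsingular covariance matrix.

Thus $p=\sum ip_{ij}=\sum jp_{ij}$. The variances $a^2,b^2$, the covariance $-c$ and the correlation $\rho$ are given by
$$a^2=\sum i(i+1)p_{ij},\quad b^2=\sum j(j+1)p_{ij},\quad c=\sum(i+1)j\,p_{ij},\quad \rho=-\frac{c}{ab}\in(-1,0).$$

**(A2)** The law $\nu$ has a finite moment of order $\alpha=\pi/\arccos(-\rho)$.

**(A3)** We have $p_{ij}>0$ for some $(i,j)$ with $i\le h_1$, $j>i$, and for some $(i,j)$ with $j\le h_2$, $i>j$.

Assumption (A2) is the standard moment condition for walks in this cone. Assumption (A3) holds for all large $h_1,h_2$. If it fails, $X+Y$ is bounded and there is no diffusive limit.

The *coalescent trajectory* $Z^e$ of edge $e$ starts from $Z^e_e=0$. A step $(1,-1)$ of $W$ sends $z$ to $z-1$. A step $(-i,j)$ acts by
$$z\longmapsto\begin{cases}z+j,&z>0,\\ j,&-i\le z\le0,\\ z+i,&z<-i.\end{cases}\tag{1}$$
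We call a step of the middle kind a *crossing*. Put $N^e_k=\#\{l\in(e,k]:Z^e_l=0\}$. Both $Z^e$ and $N^e$ are set to $0$ before time $e$.

Define rescaled processes by the following values at time $k/n$, with linear interpolation:
$$\hat W_n=\Big(\frac{X_k}{a\sqrt n},\frac{Y_k}{b\sqrt n}\Big),\qquad \hat W^*_n=\Big(\frac{aX^*_k}{2\sqrt n},\frac{bY^*_k}{2\sqrt n}\Big),$$
$$\hat Z^e=\frac{(Z^e_k)^+}{b\sqrt n}-\frac{(Z^e_k)^-}{a\sqrt n},\qquad \hat\ell^e=\frac{aN^e_k}{2\sqrt n}.$$
Let $\mu_\sigma$ be the permuton of $\sigma$, which spreads mass $1/n$ uniformly over each cell of its diagram. Finally, set
$$\Gamma_n=\{(e/n,\ \sigma(e)/n,\ \hat Z^e):1\le e\le n\}\subset[0,1]^2\times C[0,1].$$

### 1.2 The limit objects

Put
$$q=\frac{2|\rho|}{1+2|\rho|}.\tag{2}$$
Let $\mathcal W=(\mathcal X,\mathcal Y)$ be the Brownian excursion of correlation $\rho$ and duration $1$ in the quadrant. For $u\in(0,1)$, let $\mathcal Z^u$ vanish on $[0,u]$ and be the strong solution on $[u,1)$ of
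$$d\mathcal Z=\mathbf 1_{\mathcal Z>0}\,d\mathcal Y-\mathbf 1_{\mathcal Z\le0}\,d\mathcal X+(2q-1)\,dL.\tag{3}$$
Here $L=L^u$ is the symmetric local time of the solution at $0$. Put $\ell^u=(1-q)L^u$. We show below that $\mathcal Z^u$ and $\ell^u$ extend continuously to time $1$.

Define
$$\varphi(u)=\mathrm{Leb}\{x<u:\mathcal Z^x(u)<0\}+\mathrm{Leb}\{x>u:\mathcal Z^u(x)\ge0\}.$$
The *skew Brownian permuton* of [B1] is $\mu_{\rho,q}=(\mathrm{Id},\varphi)_*\mathrm{Leb}$. The Baxter permuton is $\mu_{-1/2,1/2}$.

Let $\Gamma$ be the support of the image of Lebesgue measure under $u\mapsto(u,\varphi(u),\mathcal Z^u)$.

### 1.3 Previous results

- Convergence of the primal walk alone is known in general [KMSW, DuW]. Weights depending on $(i,j)$ also appear in [DHTY], which treats the primal walk of annular maps.
- Gwynne, Holden and Sun [GHS] proved joint convergence of the primal and dual walks for the infinite bipolar triangulation.
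- Borga and Maazoun [BM, Theorem 1.10] proved convergence of $(\hat W_n,\hat W_n^*,\mu_\sigma)$ for uniform bipolar orientations. They also obtained convergence of countably many randomly chosen trajectories.
- Related limits are known for particular models: strong-Baxter and semi-Baxter permutations [B2], and Schnyder woods [LSW, BL]. The limiting permutons themselves are studied in [B1, BHSY, ASY].

Section 1.7 of [BM] conjectures that its theorem extends to weights depending on the face degree, including $k$-angulations. It also asks for convergence of the coalescent process in a stronger topology, as for the Brownian web. To my knowledge, both problems have remained open.

### 1.4 Main theorem

**Theorem 1.** *Assume (A1)–(A3). Under $\mathbb P_n$,*
$$(\hat W_n,\ \hat W^*_n,\ \mu_\sigma,\ \Gamma_n)\ \Longrightarrow\ (\mathcal W,\ \mathcal W^*,\ \mu_{\rho,q},\ \Gamma).$$
*The topologies are uniform for the walks, weak for the permuton, and Hausdorff for compact subsets of $[0,1]^2\times C[0,1]$. Moreover:*

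1. *The process $\mathcal W^*=(\mathcal X^*,\mathcal Y^*)$ has the law of $\mathcal W$ and is a measurable function of $\mathcal W$. Its first coordinate is determined by*
$$\mathcal X^*(\varphi(u))=\ell^u(1)\quad\text{for a.e. }u.\tag{4}$$
*The same construction applied to $(\mathcal Y(1-\cdot),\mathcal X(1-\cdot))$ gives $\mathcal Y^*(1-\cdot)$.*

2. *Almost surely, $\Gamma$ is the graph of a continuous map from $\operatorname{supp}\mu_{\rho,q}$ to $C[0,1]$. Each horizontal or vertical line meets this support in at most five points.*

Projecting $\Gamma_n$ gives two consequences. The diagram of $\sigma$ converges in Hausdorff distance to $\operatorname{supp}\mu_{\rho,q}$, whereas permuton convergence allows $o(n)$ points to lie anywhere. Also, the set of all trajectories, with their starting times, converges as a compact set of paths. This is the mode of convergence used for the Brownian web.

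**Corollary 2.** *Suppose that $p_{ij}$ depends only on $i+j$, that (A1) holds, and that $\nu$ has a finite third moment. Then for any $h_1,h_2$, Theorem 1 holds with the Baxter parameters $(\rho,q)=(-\frac12,\frac12)$. This covers uniform bipolar $k$-angulations for every $k\ge3$.*

*Proof.* For each $d$ we have $\sum_{i=0}^di(i+1)=2\sum_{i=0}^d(i+1)(d-i)$. Hence $a^2=b^2=2c$ and $\alpha=3$. Steps $(0,d)$ and $(-d,0)$ with $d\ge1$ give (A3). For $k$-angulations, take $p_{ij}=w\mathbf 1_{i+j=k-2}$ and $p=w\binom{k-1}2$, with $w$ a normalising constant. ∎

Here are three further examples.

- **Uniform Baxter permutations.** Take $p=\frac12$, $p_{ij}=2^{-i-j-3}$ and $h_1=h_2=0$. Deleting the two boundary edges gives a uniform bipolar orientation [BM, Proposition 3.2]. This shifts dual heights by $1$ and deletes two points of $\Gamma_n$. The limit is unchanged, since Section 7 shows that randomly chosen edges are dense in it. So Theorem 1 contains the convergence in [BM].
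- **Every $\rho\in(-1,0)$ occurs.** Give the steps $(1,-1),(-d,0),(0,d),(-1,1)$ masses proportional to $d+x,1,1,x$. Then $|\rho|=(d+2x)/(d^2+d+2x)$.
- **Plane bipolar posets.** Take $p_{ij}=pz^{i+j+2}$ for $i,j\ge1$ and $p_{ij}=0$ otherwise, where $z\in(0,1)$ solves $z^4=(1-z)^3$. Take $h_1=h_2=1$. This is the uniform law on maps with at least two edges on each side of every face. We get $\rho=z/2-1\approx-0.725$ and $q=(2-z)/(3-z)\approx0.592$.

**Method.** From [BM] we borrow the identification of limits by pathwise uniqueness, the transfer by absolute continuity, and the sampling of edges. Their proof also uses two special features of the uniform model: each trajectory is exactly a random walk, and the model is self-dual. Sections 3 and 4 replace these. Sections 6 and 7 then pass from typical edges to all edges by a deterministic argument based on the dual tree.

## 2. Known inputs

### 2.1 Combinatorics

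The following facts are in [BM, Sections 2.2–2.6], which build on [BBF].

**(C1)** For $e<f$, we have $\sigma(e)<\sigma(f)$ if and only if $Z^e_f<0$.

**(C2)** The strict ancestors of $e$ in $T(m^*)$ are the $f>e$ with $Z^e_f=0$. In particular, $X^*_{\sigma(e)}=N^e_n$.

**(C3)** The walk of $\bar m$ is $(Y_{n+1-k},X_{n+1-k})_k$. In $\bar m$, edge $e$ has label $n+1-e$ and rank $n+1-\sigma(e)$. In $m'$, it has label $\sigma(e)$ and rank $e$.

The one-step maps defining $Z$ are nondecreasing. Hence (C1) gives
$$\sigma(e)<\sigma(f)\ \Longrightarrow\ Z^e_k\le Z^f_k\quad\text{for all }k\ge\max(e,f).\tag{5}$$

Both $\bar m$ and $m'$ follow the model with weights $p_{ji}$ and with $h_1,h_2$ exchanged. That model satisfies (A1)–(A3), with $a,b$ exchanged and the same $\rho$. Every result below therefore applies to all four *versions* $m,\bar m,m',\bar m'$.

### 2.2 Walks in the quadrant

We use [DeW, Theorems 1 and 6] and [DuW, Theorem 4]. The discussion preceding the latter theorem covers periodic walks.

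Besides (A1) and (A2), these results require that the walk can travel inside the quadrant from its starting point to arbitrarily distant points with comparable coordinates. They require the same of the reversed walk from the endpoint.

This follows from (A3). Alternate runs of $(1,-1)$ down to the horizontal axis with the first step $(-i,j)$ provided by (A3). This reaches $(s,0)$ for arbitrarily large $s$. Then repeat $(-i,j)$ a further $\lfloor s/(2i+2)\rfloor$ times. The reversed walk is symmetric.

The cited results give the following.

- The forward walk and the reversed walk each stay in the quadrant for $d$ steps with probability $O(d^{-\alpha/2})$.
- The event defining $\mathbb P_n$ has $\mathbb P$-probability of order $n^{-\alpha-1}$.
- Under $\mathbb P_n$, $\hat W_n\Rightarrow\mathcal W$.

Consequently, if $4\le d\le n/2$ and $\Phi\ge0$ depends only on the steps with indices in $[d,n-d]$, then
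$$\mathbb E_n\Phi\le C(n/d)^{\alpha+1}\,\mathbb E\Phi.\tag{6}$$
To see this, put $d'=\lfloor(d-1)/2\rfloor$. The conditioning forces survival during the first $d'$ steps and during the last $d'$ reversed steps, which costs $O(d^{-\alpha})$. Given all other steps, it also prescribes the sum of steps $d'+1,\dots,2d'$. This costs $O(1/d)$ by the local limit theorem. Dividing by the probability of the conditioning gives (6).

In the limit, (6) shows that the increments of $\mathcal W$ on $[\varepsilon,1-\varepsilon]$ have a bounded density with respect to Brownian motion. Thus each coordinate is nonconstant on every interval, and its local minima in $(0,1)$ have distinct values. Each coordinate is also positive on $(0,1)$ and zero at the endpoints.

### 2.3 The stochastic equation

For a driving Brownian motion of correlation $\rho\in(-1,1)$, equation (3) has pathwise uniqueness and a strong solution [B1, Section 2]. By Lévy's theorem and [HS], this solution is a skew Brownian motion with parameter $q$.

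The process $\mathcal Z^u$ is obtained by applying the solution map to the increments of $\mathcal W$ after time $u$. By absolute continuity, the following hold almost surely before time $1$, for fixed $u,u'$.

**(P1)** For fixed $x>u$, $\mathcal Z^u(x)\ne0$. No zero of $\mathcal Z^u$ in $[u,1)$ is isolated, and $\mathcal Z^u$ takes both signs in every neighbourhood of such a zero.

**(P2)** On an interval where $\mathcal Z^u>0$, the process $\mathcal Z^u-\mathcal Y$ is constant. On an interval where $\mathcal Z^u<0$, the process $\mathcal Z^u+\mathcal X$ is constant. If $\mathcal Z^u=\mathcal Z^{u'}$ on an interval, then $\ell^u$ and $\ell^{u'}$ have the same increments there.

**(P3)** We have $\ell^u(x)>0$ for $x>u$. Suppose the two paths have a first common zero $T\in[\max(u,u'),1)$. Then they agree after $T$, and $\ell^u(x)>\ell^u(T)$ for all $x>T$.

Property (P3) follows from pathwise uniqueness and the strong Markov property at $T$.

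## 3. One trajectory

**Lemma 3.** *For $e\le k\le l$, the quantity $|\hat Z^e(l/n)-\hat Z^e(k/n)|$ is at most twice the largest oscillation of a coordinate of $\hat W_n$ on $[k/n,l/n]$.*

*Proof.* Call a step *special* if it starts from $0$ or is a crossing. Between special steps, $Z^e$ stays on one side of $0$ and has the increments of $Y$ or of $-X$. This proves the bound if $[k,l)$ contains no special step.

Otherwise, consider the first special step. If $Z^e_k>0$, then $Y$ has fallen by $Z^e_k$ when that step starts. If $Z^e_k<0$, then $X$ has fallen by at least $|Z^e_k|$ when it ends.

Next let the last special step start at time $r$. Then either $Z^e_l=Y_l-Y_r\ge0$ or $Z^e_l=X_r-X_l<0$. So both $|\hat Z^e(k/n)|$ and $|\hat Z^e(l/n)|$ are bounded by the oscillation. ∎

Now work under $\mathbb P$, with $W$ and a trajectory $Z$ both started from zero at time $0$. By (1),
$$Z_k^+=\sum_{l<k}\mathbf 1_{Z_l>0}\,\Delta Y_l+U_k,\qquad Z_k^-=\sum_{l<k}\mathbf 1_{Z_l\le0}\,\Delta X_l+V_k,\tag{7}$$
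where $U$ and $V$ change only at crossings. A crossing by $(-i,j)$ from position $-d$ increases $U$ by $j$ and $V$ by $i-d$.

Centred one-dimensional walks oscillate, and $Y$ moves down only by $1$. Hence $Z$ returns to $0$ almost surely. Its successive zeros cut it into i.i.d. *cycles*, each containing exactly one crossing.

**Lemma 4.** *The increments of $U$ and $V$ over a cycle have means $c$ and $a^2/2$. The increment of $V$ has the law of a weak ascending ladder height of $-X$.*

*Proof.* Until the crossing we have $Z=-X$, and the crossing is the first step ending in $\{X\le0\}$. This proves the second assertion.

For $d\ge1$, reversing the order of the steps shows that the expected number of visits to $-d$ in a cycle is
$$\sum_l\mathbb P(X_1,\dots,X_l>0,\ X_l=d)=\sum_l\mathbb P(X_0,\dots,X_{l-1}<d,\ X_l=d)=1.$$
The last equality holds because $X$ oscillates and moves up only by $1$. There is also exactly one visit to $0$, at the start of the cycle.

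Thus, for $0\le d\le i$, the crossing uses the step $(-i,j)$ from $-d$ with probability $p_{ij}$. The two means are
$$\sum_{i,j}(i+1)j\,p_{ij}=c,\qquad \sum_{i,j}p_{ij}\sum_{d=0}^i(i-d)=\frac{a^2}2.\qquad∎$$

**Proposition 5.** *Under $\mathbb P$, the triple $(\hat W_n,\hat Z,\hat\ell)$ converges in law, locally uniformly, to $(\mathcal B,\mathcal Z,(1-q)L)$. Here $\mathcal B$ is a Brownian motion of correlation $\rho$, and $\mathcal Z$ solves (3) driven by $\mathcal B$.*

*Proof.* We treat the positive and negative parts separately, as is done for locally perturbed walks in [IP]. Let $M^+$ and $M^-$ be the two sums in (7), divided by $b$ and $a$ respectively.

*Tightness.* The martingale $M=M^++M^-$ has increments of conditional variance $1$, dominated by $|\Delta X|/a+|\Delta Y|/b$. So $M/\sqrt n$ converges to standard Brownian motion. By Lemma 3, $\hat Z$ is tight in the space of continuous functions. Hence so is
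$$(U/b+V/a)/\sqrt n=|\hat Z|-M/\sqrt n.$$
Both $U$ and $V$ are nondecreasing, so $U/\sqrt n$ and $V/\sqrt n$ are separately tight. Therefore $M^\pm/\sqrt n$ are tight too.

*The boundary terms.* The variable $V_k$ lies between the sums of the first $N_k$ and the first $N_k+1$ cycle increments, and likewise for $U_k$. By Lemma 4 and the law of large numbers, $N_{\lfloor nt\rfloor}/\sqrt n$ is tight. Moreover, locally uniformly in probability,
$$\frac{V}{a\sqrt n}-\hat\ell\to0,\qquad \frac U{b\sqrt n}-2|\rho|\,\hat\ell\to0.$$

Any joint subsequential limit therefore satisfies
$$\mathcal Z^+=\mathcal M^++2|\rho|\,\ell,\qquad \mathcal Z^-=\mathcal M^-+\ell.\tag{8}$$
Here $\ell$ is continuous and nondecreasing, and it grows only when $\mathcal Z=0$. Since $\mathcal M^++\mathcal M^-$ is a Brownian motion, Skorokhod's reflection lemma shows that $|\mathcal Z|$ is a reflected Brownian motion. In particular, the zero set of $\mathcal Z$ is Lebesgue-null.

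*The stochastic integrals.* Independence of future increments from the past survives in the limit. Thus $\mathcal B=(\mathcal B_1,\mathcal B_2)$ is a Brownian motion for the filtration generated by all the limiting processes.

Replace the indicators in (7) by continuous $[0,1]$-valued functions of $\hat Z$ that agree with them outside $[-\delta,\delta]$. The resulting sums converge jointly to the corresponding stochastic integrals [KP, Theorem 2.2]. By Doob's inequality, the mean square error of this replacement is at most a constant times the expected rescaled time that $\hat Z$ spends in $[-\delta,\delta]$. This tends to $0$ as $n\to\infty$ and then $\delta\to0$. Hence
$$\mathcal M^+=\int\mathbf 1_{\mathcal Z>0}\,d\mathcal B_2,\qquad \mathcal M^-=\int\mathbf 1_{\mathcal Z\le0}\,d\mathcal B_1.$$

*Identification.* Add the equations in (8) and compare with Tanaka's formula. This gives $L=(1+2|\rho|)\ell$, that is, $\ell=(1-q)L$. Subtracting the equations gives (3), because $(2|\rho|-1)\ell=(2q-1)L$. Pathwise uniqueness identifies the limit. ∎

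We also need a moment bound. By tightness, there is $C_0$ such that $\mathbb P(N_d\ge\lceil C_0\sqrt d\,\rceil)\le\frac12$ for all $d$. The strong Markov property then gives $N_d/\sqrt d$ uniformly geometric tails. Starting at the first zero in a window, we obtain
$$\sup_k\mathbb E\,(N_{k+d}-N_k)^r\le C_r\,d^{r/2}\qquad(r\ge1).\tag{9}$$

**Proposition 6.** *Fix $u\in(0,1)$ and put $e=\lceil nu\rceil$. The processes $\mathcal Z^u,\ell^u$ extend continuously to time $1$. Under $\mathbb P_n$,*
$$(\hat W_n,\hat Z^e,\hat\ell^e)\Rightarrow(\mathcal W,\mathcal Z^u,\ell^u)\quad\text{uniformly on }[0,1].$$

*Proof.* Fix $\theta<1-u$. For $t\in[0,\theta]$, put
$$w_n(t)=\hat W_n(e/n+t)-\hat W_n(e/n),\qquad \Xi_n(t)=(\hat Z^e,\hat\ell^e)(e/n+t).$$
Under $\mathbb P$, Proposition 5 gives $(w_n,\Xi_n)\Rightarrow(\mathcal B,F(\mathcal B))$ for a measurable map $F$.

Given $\eta>0$, choose a continuous map $G$ with $\mathbb P(\|F(\mathcal B)-G(\mathcal B)\|\ge\eta)\le\eta$. By the portmanteau theorem and (6),
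$$\limsup_n\mathbb P_n(\|\Xi_n-G(w_n)\|\ge\eta)\le C_{u,\theta}\,\eta.$$
The same bound holds for $F-G$ evaluated at the increments of $\mathcal W$. Since $\hat W_n\Rightarrow\mathcal W$, letting $\eta\to0$ proves the joint convergence up to time $u+\theta$.

It remains to prove tightness near time $1$. For $\hat Z^e$, this follows from Lemma 3. For $\hat\ell^e$, take $\varepsilon$ small and $4\le d\le\varepsilon n$. Apply (6) and (9) with $r=4(\alpha+1)$:
$$\mathbb E_n(N^e_{n-d}-N^e_{n-2d})\le\big(C(n/d)^{\alpha+1}d^{r/2}\big)^{1/r}\le C'(nd)^{1/4}.$$
Summing over dyadic $d$ gives
$$\limsup_n\mathbb E_n[\hat\ell^e(1)-\hat\ell^e(1-\varepsilon)]\le C''\varepsilon^{1/4}.$$
This proves tightness on $[0,1]$, and hence both assertions. ∎

## 4. The dual walk

Let $W'=(X',Y')$ be the walk of the mirror image $m'$. Before conditioning, the steps of $Y'$ have the law of the steps of $-X$.

**Proposition 7.** *Under $\mathbb P_n$,*
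$$\frac1{\sqrt n}\max_k\Big(\big|X^*_k-\tfrac2{a^2}Y'_k\big|+\big|Y^*_k-\tfrac2{b^2}X'_k\big|\Big)\to0$$
*in probability. In particular, $\hat W^*_n$ converges in law to a Brownian excursion of correlation $\rho$.*

*Proof.* We first show that $Y'$ is the Łukasiewicz path of $T(m^*)$. A version of this fact is noted in [BM, Section 2.3].

In $T(m^*)$, the children of the top-right edge of an inner face are the left edges of that face. Other edges have no children. By (C3), the labels of $m'$ are the depth-first ranks in $T(m^*)$.

The step of $W'$ after the top-right edge of a face of type $(i,j)$ in $m$ is $(-j,i)$. After any other edge it is $(1,-1)$. Thus $\Delta Y'$ is always the number of children minus one.

Define
$$H(k,l)=\#\{r\in[k,l):Y'_r=\min_{[r,l]}Y'\},\qquad D(k,l)=Y'_l-\min_{[k,l]}Y'.$$
The usual coding of forests gives $X^*_l=H(1,l)$. We now adapt the ladder-height comparison of [LG, Section 1] to the conditioned walk.

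Read the unconditioned walk backwards from $l$. Then $H(k,l)$ counts weak ascending ladder epochs, and $D(k,l)$ is the sum of the corresponding ladder heights. By Lemma 4, the ladder heights are i.i.d., nonnegative, and have mean $a^2/2$.

Chernoff's bound shows that the sum of the first $r$ heights is below $a^2r/4$ with probability exponentially small in $r$. The conditioning has polynomially small probability. So a union bound shows that, with $\mathbb P_n$-probability tending to $1$,
$$H(k,l)\le\frac4{a^2}D(k,l)+n^{1/4}\quad\text{for all }k\le l.\tag{10}$$

*Tightness.* The difference $X^*_l-X^*_k$ equals $H(k,l)$ minus the number of indices $r<k$ counted in $H(1,k)$ but not in $H(1,l)$. If such indices exist, let $r_0$ be the smallest. Their number is at most $H(r_0,k)$, and
$$D(r_0,k)=Y'_k-Y'_{r_0}\le Y'_k-\min_{[k,l]}Y'.$$
So (10) gives
$$|X^*_l-X^*_k|\le\frac4{a^2}\operatorname{osc}_{[k,l]}Y'+n^{1/4}.$$
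Hence $X^*/\sqrt n$ is tight in $C[0,1]$.

*Identification.* Let $k=\lceil\varepsilon n\rceil$ and $l=\lceil tn\rceil$, where $0<\varepsilon<t<1$. Without conditioning, $D(k,l)/\sqrt n$ is tight. The law of large numbers therefore gives
$$\big(H(k,l)-\tfrac2{a^2}D(k,l)\big)/\sqrt n\to0$$
in probability. By (6), this also holds under $\mathbb P_n$. Furthermore,
$$0\le X^*_l-H(k,l)\le X^*_k,\qquad 0\le Y'_l-D(k,l)\le Y'_k.$$
After division by $\sqrt n$, these errors vanish in probability as $n\to\infty$ and then $\varepsilon\to0$. This proves the claim for $X^*$ at each fixed time, and tightness makes it uniform.

The claim for $Y^*$ is the same statement applied to $\bar m$, by (C3). ∎

## 5. Sampled edges

Let $u_1,u_2,\dots$ be i.i.d. uniform variables on $[0,1]$, independent of everything else. Put $I_r=\lceil nu_r\rceil$.

**Proposition 8.** *The tuple*
$$\Big(\hat W_n,\ \hat W_n^*,\ \mu_\sigma,\ \big(I_r/n,\ \sigma(I_r)/n,\ \hat Z^{I_r},\ \hat\ell^{I_r}\big)_{r\ge1}\Big)$$
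*converges in law to*
$$\Big(\mathcal W,\ \mathcal W^*,\ \mu_{\rho,q},\ \big(u_r,\ \varphi(u_r),\ \mathcal Z^{u_r},\ \ell^{u_r}\big)_{r\ge1}\Big),$$
*where $\mathcal W^*$ is as in part 1 of Theorem 1.*

*Proof.* Each limit in Proposition 6 is a function of $\mathcal W$. Hence that convergence holds jointly for finitely many starting times. Integrating over the starting times gives it for the sequence $(u_r)$.

By (C1) and (P1), all indicators $\mathbf 1\{\sigma(I_s)\le\sigma(I_r)\}$ converge jointly as well. For fixed $r$, the average of $R$ such indicators with $s\ne r$ is within $R^{-1/2}$ of $\sigma(I_r)/n$ in $L^2$. The average of their limits is likewise within $R^{-1/2}$ of $\varphi(u_r)$. Letting $R\to\infty$ proves joint convergence of the ranks.

Averaging test functions over the sampled points in the same way gives joint convergence of $\mu_\sigma$ to $\mu_{\rho,q}$. In particular, $\varphi$ preserves Lebesgue measure.

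By Proposition 7, $\hat W^*_n$ is tight. In any joint subsequential limit, (C2) gives $\mathcal X^*(\varphi(u_1))=\ell^{u_1}(1)$, with $u_1$ independent of $(\mathcal W,\mathcal W^*)$. This is (4). It determines $\mathcal X^*$ measurably from $\mathcal W$, since for every continuous $g$,
$$\int_0^1 g(s)\mathcal X^*(s)\,ds=\int_0^1g(\varphi(u))\,\ell^u(1)\,du.$$
Applying the same argument to $\bar m$ determines $\mathcal Y^*$. ∎

## 6. Convergence of the diagram

By Lemma 3 and the Arzelà–Ascoli theorem, $\Gamma_n$ is tight for the Hausdorff distance. Use the same sampled edges in all four versions of the map. In each version, their labels are i.i.d. uniform and independent of the map, so Proposition 8 applies.

From any subsequence, extract a further one along which $\Gamma_n$ and the four tuples of Proposition 8 converge jointly. By Skorokhod's representation theorem, assume that the convergence is almost sure.

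Let $\Gamma_\infty$ be the limit of $\Gamma_n$, and let $K$ be its projection to $[0,1]^2$. Put $S=\operatorname{supp}\mu_{\rho,q}$. We must show that $\Gamma_\infty=\Gamma$. **From now on we fix a realisation outside a null set, and the argument is deterministic.**

Call the points $(u_r,\varphi(u_r))$ *samples*. They are dense in $S$, so $S\subset K$. Their abscissae are distinct and dense in $(0,1)$, and so are their ordinates. Properties (P1)–(P3) hold for all samples, and $\mathcal X^*(v)=\ell^u(1)$ for each sample $(u,v)$.

By (C3), any statement proved about $K$ and the samples remains true after a half-turn of the square or a reflection in its diagonal.

From (C1) we obtain the **sign rule**. If $(u,v)$ is a sample and $(t,s)\in K$ with $t>u$, then
$$s>v\ \Rightarrow\ \mathcal Z^u(t)\le0,\qquad s<v\ \Rightarrow\ \mathcal Z^u(t)\ge0.\tag{11}$$
The inequalities are strict when $(t,s)$ is also a sample.

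**Lemma 9.** *Let $(u,v)$ and $(u',v')$ be samples with $v<v'$, and put $u_0=\max(u,u')$.*

*(a) Their paths have a first common zero $T\in[u_0,1)$, and*
$$\min_{[v,v']}\mathcal X^*=\ell^u(1)-\ell^u(T)=\ell^{u'}(1)-\ell^{u'}(T).$$

*(b) Suppose $(t,s)\in K$ with $t>u_0$ and $v<s<v'$. Then $t\le T$. Moreover, there are samples with ordinate in $(v,v')$ and abscissa arbitrarily close to $t$.*

*Proof.* (a) Let $I,I'$ be the two sampled edges, and put $h=\min_{[v,v']}\mathcal X^*>0$. For large $n$, the two edges lie in the same tree of $T(m^*)$. Let $T_n$ be the label of their most recent common ancestor. Its height is within $1$ of $\min_{[\sigma(I),\sigma(I')]}X^*$.

By (C2), any limit point $T'$ of $T_n/n$ is a common zero of the two paths, and
$$\ell^u(1)-\ell^u(T')=h.$$
In particular $T'<1$, so $T$ exists and $T\le T'$.

Now take any sample $(u'',v'')$ with $v<v''<v'$. If $u''>T$, the sign rule gives $\mathcal Z^u(u'')<0<\mathcal Z^{u'}(u'')$, contradicting (P3). Hence $u''\le T$. By (5), $\mathcal Z^{u''}$ lies between the other two paths, so all three agree on $[T,1]$. Therefore
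$$\mathcal X^*(v'')=\ell^{u''}(1)\ge\ell^u(1)-\ell^u(T).$$
Taking the infimum over such samples gives $\ell^u(T')\le\ell^u(T)$. By (P3), $T'=T$. This proves (a), and also shows that $T_n/n\to T$.

(b) Choose edges $e_n$ with $(e_n/n,\sigma(e_n)/n)\to(t,s)$. For large $n$, (C1) gives $Z^I_{e_n}<0\le Z^{I'}_{e_n}$. So $e_n<T_n$, and $t\le T$.

Consider the open set
$$O=\{x\in(u_0,1):\mathcal Z^u(x)<0<\mathcal Z^{u'}(x)\}.$$
A sample with abscissa in $O$ has ordinate in $(v,v')$. It therefore suffices to show that $t\in\overline O$.

If $x\in(u_0,T)$ and $\mathcal Z^u(x)\le0\le\mathcal Z^{u'}(x)$, then at most one of these values is zero. So $x\in\overline O$ by (P1). Together with (11), this settles the case $t<T$. Since $\mathcal Z^u\le\mathcal Z^{u'}$ after $u_0$, it also shows that every zero of either path in $(u_0,T)$ belongs to $\overline O$.

Suppose finally that $t=T$. Let $g$ be the supremum of the zeros of either path in $[u_0,T)$. This set of zeros contains $u_0$. If $g=T$, we are done.

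If $g<T$, neither path vanishes on $(g,T)$. If they had the same sign there, (P2) would make their difference constant on $[g,T]$, hence zero. Then $g$ would be a common zero before $T$. So their signs are opposite, and $(g,T)\subset O$. ∎

**Proposition 10.** *We have $K=S$. This set meets the boundary of the square exactly in its four corners.*

*Proof.* *Boundary points.* A point $(1,s)\in K$ with $0<s<1$ would contradict the inequalities $t\le T<1$ of Lemma 9. By symmetry, $K$ meets the boundary only in corners.

Fix a sample $(u,v)$. Apply Lemma 9(a) to it and to samples whose abscissae tend to $1$. This shows that $\mathcal Z^u$ has zeros in $(u,1)$ arbitrarily close to $1$. By (P1) and (11), there are samples arbitrarily close to the right side of the square, both above and below level $v$.

Their accumulation points on that side must be $(1,1)$ and $(1,0)$. So these two corners lie in $S$. The half-turn gives the other two.

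*Interior points.* Suppose that $(t,s)\in K\setminus S$ lies in the open square. Choose a box $(t-\varepsilon,t+\varepsilon)\times(s-\varepsilon,s+\varepsilon)$, inside the square, that contains no sample.

Take a sample with ordinate in $(s-\varepsilon,s)$ and one with ordinate in $(s,s+\varepsilon)$. They cannot both lie to the left of the box, since Lemma 9(b) would then produce a sample in the box. By the half-turn, they cannot both lie to its right. So every such pair lies on opposite sides. In particular, there is a sample $(u,v)$ with $u\le t-\varepsilon$ and $|v-s|<\varepsilon$.

Now apply the same reasoning after reflection in the diagonal. The samples with abscissa in $(t-\varepsilon,t)$ lie all above the box or all below it. Those with abscissa in $(t,t+\varepsilon)$ all lie on the opposite side.

By (11), $\mathcal Z^u$ is nonnegative on one of these two intervals and nonpositive on the other. By (P1), it has no zero in either open interval. Thus $t$ is an isolated zero, contradicting (P1). ∎

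**Lemma 11.** *Every horizontal or vertical line meets $K$ in at most five points.*

*Proof.* By symmetry and Proposition 10, it suffices to consider a vertical line at $t\in(0,1)$. Suppose it contains six points of $K$.

In each of the five gaps between their ordinates, choose a sample with abscissa different from $t$. Three of these samples lie on the same side of the line. By the half-turn, we may assume it is the left side. Call them $(x_r,y_r)$, with $y_1<y_2<y_3$.

The line contains points of $K$ both above and below each $y_r$. So (11) gives $\mathcal Z^{x_r}(t)=0$ for $r=1,2,3$. By Lemma 9(b), $t$ is the *first* common zero for both pairs $(1,2)$ and $(2,3)$. Lemma 9(a) and (P3) then give, for each $r$,
$$\min_{[y_1,y_2]}\mathcal X^*=\min_{[y_2,y_3]}\mathcal X^*=\ell^{x_r}(1)-\ell^{x_r}(t)<\mathcal X^*(y_r).$$
Thus $\mathcal X^*$ has two local minima with the same value, which is impossible. ∎

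## 7. Convergence of all trajectories

**Proposition 12.** *For each $(t,s)\in K$, there is exactly one path $z$ with $(t,s,z)\in\Gamma_\infty$.*

*Proof.* Let $(t,s,z)$ be the limit of $(e_n/n,\sigma(e_n)/n,\hat Z^{e_n})$. Then $z=0$ on $[0,t]$, so we may assume $t<1$.

Let $A$ be the closure of the set of abscissae $u>t$ of samples above level $s$. Define $B$ in the same way from the samples below level $s$. Then $A\cup B=[t,1]$. By (C1), $z\le0$ on $A$ and $z\ge0$ on $B$. In particular, $z=0$ on $A\cap B$.

Let $J$ be a component of $(t,1)\setminus(A\cap B)$. By connectedness, $J$ lies in exactly one of $A$ and $B$. We claim that
$$z-\mathcal Y\text{ is constant on }J\text{ if }J\subset B,\qquad z+\mathcal X\text{ is constant on }J\text{ if }J\subset A.\tag{12}$$
The path $z$ vanishes at the left endpoint of $J$, and the sets $A,B$ depend only on $(t,s)$. So (12) determines $z$ and proves the proposition.

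Pass to a subsequence along which the sets
$$\{(f/n,\sigma(f)/n):f\ge e_n,\ Z^{e_n}_f=0\}$$
converge to a compact set $R\subset K$. By (C2), these sets describe the ancestral lines of the edges $e_n$. Put $R_J=R\cap(J\times[0,1])$.

*Step 1: $\mathcal X^*(y)$ has the same value for all $(x,y)\in R_J$.*

Suppose that $(x_1,y_1),(x_2,y_2)\in R_J$ and $\mathcal X^*(y_1)>\mathcal X^*(y_2)$. Approximate these points by edges $f_1,f_2$ on the ancestral line. For large $n$, $f_2$ is an ancestor of $f_1$.

Let $f_3$ be the ancestor halfway between them in height, so that $f_1<f_3<f_2$. Along a subsequence, $f_3/n\to x_3\in[x_1,x_2]$.

Since $\mathcal X^*(y_1)>0$, we have $y_1<1$. Choose a sample $(u,v)$ with $v$ slightly larger than $y_1$, and let $I$ be its edge. By continuity of $\mathcal X^*$, all edges with ranks between $\sigma(f_1)$ and $\sigma(I)$ are higher than $f_3$ for large $n$. Since the ranks are in depth-first order, $I$ is a descendant of $f_3$.

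It follows that $Z^I=Z^{e_n}$ from time $f_3$ on. Thus $u\le x_3$ and $\mathcal Z^u=z$ on $[x_3,1]$. By (C2),
$$\ell^u(x_2)-\ell^u(x_3)=\tfrac12\big(\mathcal X^*(y_1)-\mathcal X^*(y_2)\big)>0.$$
So $\mathcal Z^u$ has a zero in $(x_3,x_2)\subset J$. By (P1), $z$ takes both signs on $J$, a contradiction.

*Step 2: $R_J$ is finite.*

Assume $R_J$ is nonempty, and let $h$ be the common value from Step 1. In depth-first order, all heights between an edge and one of its descendants are at least the height of that edge. Therefore $\mathcal X^*\ge h$ between any two ordinates of $R_J$.

If there were four such ordinates, the middle two would be local minima of $\mathcal X^*$ with the same value. So there are at most three. Lemma 11 now shows that $R_J$ is finite.

*Step 3: proof of (12).*

Let $[x_1,x_2]\subset J$ avoid the finitely many abscissae of $R_J$. For large $n$, $Z^{e_n}$ has no zero at the corresponding integer times.

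A trajectory cannot pass from positive to negative values without visiting $0$. So on this interval it is first negative and follows $-X$, and then positive and follows $Y$. Either part may be empty. In the limit, there is $x_0\in[x_1,x_2]$ such that:

- on $(x_1,x_0)$, we have $z\le0$ and $z+\mathcal X$ is constant;
- on $(x_0,x_2)$, we have $z\ge0$ and $z-\mathcal Y$ is constant.

Suppose $J\subset B$, so that $z\ge0$ on $J$. Then $z=0$ on $(x_1,x_0)$, and $\mathcal X$ is constant there. This forces $x_0=x_1$. Hence $z-\mathcal Y$ is locally constant on $J$ outside a finite set. By continuity, it is constant on $J$.

The case $J\subset A$ is the same, using that $\mathcal Y$ is nonconstant on every interval. ∎

**End of the proof of Theorem 1.** Almost surely, $\Gamma$ is the closure of the sampled triples $(u_r,\varphi(u_r),\mathcal Z^{u_r})$. Thus $\Gamma$ is a compact subset of $\Gamma_\infty$, and it projects onto $S$.

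By Propositions 10 and 12, $\Gamma_\infty$ projects bijectively onto $S$. Hence $\Gamma_\infty=\Gamma$. Being a compact graph, it is the graph of a continuous map.

This identifies every subsequential limit. Together with Proposition 8 and Lemma 11, it proves the theorem. ∎

## References

[ASY] M. Ang, X. Sun, P. Yu. The $p$-$\theta$ relation in mating of trees and its application to skew Brownian permutons. arXiv:2510.13683.

[B1] J. Borga. The skew Brownian permuton: a new universality class for random constrained permutations. *Proc. Lond. Math. Soc.* 126 (2023). arXiv:2112.00156.

[B2] J. Borga. The permuton limit of strong-Baxter and semi-Baxter permutations is the skew Brownian permuton. *Electron. J. Probab.* 27 (2022). arXiv:2112.00159.

[BBF] N. Bonichon, M. Bousquet-Mélou, É. Fusy. Baxter permutations and plane bipolar orientations. *Sém. Lothar. Combin.* 61A (2010).

[BHSY] J. Borga, N. Holden, X. Sun, P. Yu. Baxter permuton and Liouville quantum gravity. arXiv:2203.12176.

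[BL] J. Borga, A. Lin. High-dimensional permutons: theory and applications. arXiv:2412.19730.

[BM] J. Borga, M. Maazoun. Scaling and local limits of Baxter permutations and bipolar orientations through coalescent-walk processes. *Ann. Probab.* 50 (2022). arXiv:2008.09086.

[DeW] D. Denisov, V. Wachtel. Random walks in cones. *Ann. Probab.* 43 (2015).

[DHTY] X. Di, N. Holden, Z. Tu, P. Yu. Oriented planar maps and annular mating of trees. arXiv:2608.27630.

[DuW] J. Duraj, V. Wachtel. Invariance principles for random walks in cones. *Stochastic Process. Appl.* 130 (2020). arXiv:1508.07966.

[GHS] E. Gwynne, N. Holden, X. Sun. Joint scaling limit of a bipolar-oriented triangulation and its dual in the peanosphere sense. arXiv:1603.01194.

[HS] J. M. Harrison, L. A. Shepp. On skew Brownian motion. *Ann. Probab.* 9 (1981).

[IP] A. Iksanov, A. Pilipenko. A functional limit theorem for locally perturbed random walks. *Probab. Math. Statist.* 36 (2016).

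[KMSW] R. Kenyon, J. Miller, S. Sheffield, D. B. Wilson. Bipolar orientations on planar maps and SLE$_{12}$. *Ann. Probab.* 47 (2019).

[KP] T. G. Kurtz, P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* 19 (1991).

[LG] J.-F. Le Gall. Random trees and applications. *Probab. Surv.* 2 (2005).

[LSW] Y. Li, X. Sun, S. S. Watson. Schnyder woods, SLE$_{16}$, and Liouville quantum gravity. *Trans. Amer. Math. Soc.* 377 (2024).
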